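\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\F{{\mathbb F}}\def\K{{\mathbb K}}
\def\1{\mathbf 1}

\begin{document}

\title[Polynomial spectra and quasicrystals]{Universal completeness of exponentials:\\ polynomial spectra and quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zygmund's uniqueness theorem for lacunary Fourier series to polynomial spectra. A nonzero integrable function on the circle cannot vanish on a set of positive measure if its spectrum consists of squares and their negatives, of cubes, or of values of finitely many polynomials of degree at least two. It is enough that the spectrum omit a fixed proportion of the residue classes modulo infinitely many primes. Next, we classify the regular model sets $\Lambda\subset\R$ whose exponentials are complete on every measurable set of measure less than the density of $\Lambda$: they are exactly those not contained in finitely many translates of an arithmetic progression. Finally, for Bohr sets of integers of any rank, we show that the threshold for universal completeness is the smallest relative density of the set in an arithmetic progression.
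\end{abstract}

\maketitle

\section{Introduction and results}

On an interval, the completeness of an exponential system
\[
E(\Lambda)=\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}
\]
is decided by density. Suppose that $\Lambda\subset\R$ is uniformly discrete and has uniform density $D(\Lambda)$, so that intervals of length $r$ contain $D(\Lambda)r+o(r)$ points of $\Lambda$, uniformly in their position. Then $E(\Lambda)$ is complete in $L^2(I)$ if $|I|<D(\Lambda)$, and incomplete if $|I|>D(\Lambda)$; see \cite{BM,Levin,OUbook}. On other sets arithmetic interferes. For instance, $E(\Z)$ is incomplete on two arbitrarily short intervals that differ by an integer translation.

Let us call $\Lambda$ \emph{$v$-universal on $\R$} if, for every measurable $S\subset\R$ with $|S|<v$, the only $f\in L^1(S)$ with
\[
\hat f(\lambda)=\int_S f(x)e^{-2\pi i\lambda x}\,dx=0,\quad\lambda\in\Lambda,
\]
is $f=0$. By duality, $E(\Lambda)$ is then complete in $L^p(S)$ for all such $S$ and all $1\le p<\infty$. If this is required only for $S\subset[0,1]$, we say that $\Lambda$ is \emph{$v$-universal on $[0,1]$}.

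The study of universal completeness was begun by Olevskii and Ulanovskii \cite{OU08,OUbook,OU17}. Answering their questions, Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} recently proved the following for irrational $\alpha$ and rational $0<|\beta|<\frac12$. The sets
\begin{equation}\label{eq:old}
\{n+\beta\{n\alpha\}:n\in\Z\}\quad\text{and}\quad\{n\in\Z:\{n\alpha\}\in[1-v,1)\}
\end{equation}
are $1$-universal on $\R$ and $v$-universal on $[0,1]$, respectively. Both sets are defined by one rotation and one interval, and this is what reduces the proofs to counting zeros of a function of one complex variable. Here we ask which arithmetic structures produce universality in general.

\subsection{Polynomial spectra}
Let $\Gamma\subset\Z$. The complement $\Z\setminus\Gamma$ is $1$-universal on $[0,1]$ precisely when no nonzero $f\in L^1(\T)$ with spectrum in $\Gamma$ vanishes on a set of positive measure. Deciding which $\Gamma$ have this property is a classical problem; see \cite{HJ}. It holds for half-lines, by the theorem of F. and M. Riesz. Zygmund \cite{Zyg} proved it for Hadamard lacunary sets, and his method applies whenever the nonzero integers have boundedly many representations as a difference of two elements of $\Gamma$. Mikheev \cite{Mik} extended the result to $\Lambda(p)$ sets with $p>2$, and Nazarov \cite{Naz} obtained quantitative versions under Zygmund's condition.

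These results do not cover the series
\[
\sum_{n\ge0}\bigl(a_n\cos 2\pi n^2x+b_n\sin2\pi n^2x\bigr)
\quad\text{and}\quad
\sum_{n\in\Z}c_ne^{2\pi in^3x}.
\]
Zygmund's condition fails for both, and the $\Lambda(p)$ property of the squares is a well-known problem of Rudin \cite{Rudin}. Our first result uses no norm inequality. Its hypothesis concerns only congruences.

\begin{theorem}\label{thm:sieve}
Let $\Gamma\subset\Z$ and $0<\theta<1$. Suppose that, for infinitely many primes $q$, the set $\Gamma$ meets at most $\theta q$ residue classes modulo $q$. If $f\in L^1(\T)$ has spectrum in $\Gamma$ and vanishes on a set of positive measure, then $f=0$. In particular, $E(\Z\setminus\Gamma)$ is complete in $L^p(S)$ for every $1\le p<\infty$ and every $S\subset[0,1]$ with $|S|<1$.
\end{theorem}

For $\Gamma=\{\pm n^k:n\in\Z\}$ with $k\geq2$ one can use the primes $q\equiv1\pmod{2k}$, modulo which $\Gamma$ meets $1+(q-1)/k$ classes. More generally, we have the following.

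\begin{corollary}\label{cor:poly}
Let $P_1,\dots,P_r$ be integer-valued polynomials of degree at least two, and let $\Gamma=P_1(\Z)\cup\dots\cup P_r(\Z)$.
\begin{enumerate}[(i)]
\item A nonzero $f\in L^1(\T)$ with spectrum in $\Gamma$ is nonzero almost everywhere.
\item If $f\in L^1(\R)$ vanishes outside a set of finite measure and $\hat f$ vanishes outside $\Gamma+[-C,C]$ for some $C$, then $f=0$.
\end{enumerate}
\end{corollary}

To our knowledge, (i) is new already for the two series above. It implies, for example, that a periodic $L^2$ solution of the Airy equation is determined by its values at a single point over any set of times of positive measure. In contrast with (ii), Nazarov and Olevskii \cite{NO} constructed a function with support of finite measure whose spectrum has density zero. Congruence conditions on the spectrum have been used before for other rigidity properties, by Meyer \cite{Meyer68} for Riesz sets and by Aleksandrov \cite{Alek} for pseudocontinuations.

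\subsection{Non-completeness for thinner sieves}
The hypothesis of Theorem~\ref{thm:sieve} forces the closure of $\Gamma$ in the Bohr compactification of $\Z$ to have Haar measure zero. One might expect this weaker property to suffice. It does not.

\begin{theorem}\label{thm:negative}
For every $\varepsilon>0$ there are a set of primes $\mathcal Q$ with $\sum_{q\in\mathcal Q}1/q=\infty$ and a nonzero $f\in L^2(\T)$ with $|\{f\neq0\}|<\varepsilon$, such that $\hat f(n)=0$ whenever $n$ is divisible by a prime in $\mathcal Q$.
\end{theorem}

\subsection{Universal completeness of quasicrystals}
We now turn to the real line. Let $H$ be a second countable locally compact abelian group. Let $\mathcal L\subset\R\times H$ be a lattice whose projection to $\R$ is injective and whose projection to $H$ is dense. We write $\mathcal L=\{(t,t^*):t\in L\}$, and normalize the Haar measure $m$ of $H$ so that $\mathcal L$ has covolume one. For $W\subset H$ put
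\[
\Lambda(W)=\{t\in L:t^*\in W\}.
\]
If $W$ is relatively compact, has nonempty interior and satisfies $m(\partial W)=0$, then $\Lambda(W)$ is called a \emph{regular model set} \cite{Meyer72}. It is uniformly discrete and has uniform density $m(W)$ \cite{Sch}. These sets are the standard mathematical models of quasicrystals. The quasicrystal is called simple if $H=\R$ and $W$ is an interval.

\begin{theorem}\label{thm:model}
Let $\Lambda\subset\R$ be a regular model set. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item $\Lambda$ is contained in finitely many translates of $a\Z$ for some $a>0$. In this case there are sets $S$ of arbitrarily small measure such that $E(\Lambda)$ is incomplete in $L^2(S)$.
\item $\Lambda$ is $D(\Lambda)$-universal on $\R$. In particular, $E(\Lambda)$ is complete in $L^p(S)$ for every $1\le p<\infty$ and every $S\subset\R$ with $|S|<D(\Lambda)$.
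\end{enumerate}
\end{theorem}

The bound $D(\Lambda)$ is optimal, as intervals show. If $H=\R^k$ with $k\ge1$, then (ii) holds for every regular window, including disconnected and fractal ones. The first set in \eqref{eq:old} is a simple quasicrystal, so Theorem~\ref{thm:model} contains \cite[Theorem 1.1]{BFLT}. Simple quasicrystals are also known to be sampling sets for all compact spectra of measure below their density \cite{MM}; see also \cite{GL}.

\subsection{Universal completeness of Bohr sets}
For integer frequencies the threshold can lie strictly between zero and the density. Our last result computes it.

\begin{theorem}\label{thm:bohr}
Let $\alpha\in\T^k$, let $H$ be the closure of $\Z\alpha$, and let $W\subset H$ have boundary of Haar measure zero in $H$. Put $\Lambda=\{n\in\Z:n\alpha\in W\}$ and
\[
v(\Lambda)=\inf_{N\geq1,\ a\in\Z}\ N\cdot D\bigl(\Lambda\cap(a+N\Z)\bigr).
\]
Then $\Lambda$ is $v(\Lambda)$-universal on $[0,1]$. If $v(\Lambda)<v\le1$, then $E(\Lambda)$ is incomplete in $L^2(S)$ for some $S\subset[0,1]$ with $|S|<v$.
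\end{theorem}

If $1,\alpha_1,\dots,\alpha_k$ are rationally independent, then $v(\Lambda)=D(\Lambda)=|W|$. The case where $k=1$ and $W$ is an arc is \cite[Theorem 1.3]{BFLT}. Theorem~\ref{thm:negative} shows that the formula fails if $\T^k$ is replaced by $\prod_{q\in\mathcal Q}\Z/q\Z$: the integers divisible by some $q\in\mathcal Q$ have full density in every progression.

\subsection{Methods and limitations}
The positive results share one mechanism. The zeros under consideration are nearly invariant under suitable shifts, so that many translates of a function satisfy nearly the same linear conditions, and one can argue as with a Wronskian. This use of Wronskians goes back to Cartan \cite{Cartan}, with difference versions in \cite{HKT,GK}. The induction over rapidly increasing primes in Section~\ref{sec:sieve} is modelled on Roth's lemma \cite{Roth}. It also borrows reduction modulo $1-e^{2\pi i/q}$ from the proof of Chebotar\"ev's theorem on roots of unity (see \cite{Tao}), and the uniqueness of a maximal destabilizing subspace from \cite{HN}. In Section~\ref{sec:model} we pass from intervals to measurable sets by von Neumann dimension; compare \cite{Linnell}. The idea of shrinking the window in order to smooth the problem appears in \cite{MM,BFLT}.

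Our results are qualitative and give no stability estimates. They do not decide whether Corollary~\ref{cor:poly}(i) holds for the primes and their negatives. Theorem~\ref{thm:model} does not extend verbatim to $\R^d$, since a product of two quasicrystals is incomplete on long thin rectangles.

Throughout, $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$.

\section{Polynomial spectra}\label{sec:sieve}

This section contains the proofs of Theorem~\ref{thm:sieve} and Corollary~\ref{cor:poly}. We may assume $\Gamma\neq\varnothing$. Fix a representative of $f$ and put $Y=\{x:f(x)=0\}$, so that $|Y|>0$.

\subsection{Ranks of Fourier submatrices}
For $N\ge1$ let $\Gamma_N$ be the image of $\Gamma$ in $\Z/N\Z$, and set
\[
I_N(x)=\{l\in\Z/N\Z:x+l/N\in Y\}.
\]
For $A\subset\Z/N\Z$ let $r_N(A,x)$ be the rank of the complex matrix
\[
\bigl(e(al/N)\bigr)_{l\in I_N(x),\ a\in A}.
\]
If $r_N(\Gamma_N,x)=\#\Gamma_N$, then the zeros of $f$ on the coset $x+\frac1N\Z$ force $f$ to vanish on that whole coset. For prime $N$, Chebotar\"ev's theorem gives this as soon as $\#I_N(x)\geq\theta N$, which settles the case $|Y|>\theta$. To reach smaller sets we use several primes. Chebotar\"ev's theorem fails for composite moduli, and we replace it by an estimate that can be iterated.

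We say that $N$ is \emph{$\kappa$-good} if
\[
\int_\T r_N(A,x)\,dx\ge\kappa\,\#A\quad\text{for all }A\subset\Gamma_N.
\]
Clearly $N=1$ is $|Y|$-good. Each new prime improves $\kappa$ by almost the factor $1/\theta$.

\begin{proposition}\label{prop:step}
Let $N$ be $\kappa$-good and let $0<\varepsilon<1$. For every sufficiently large prime $q$ with $\#\Gamma_q\le\theta q$, there is a set $X\subset\T$ with $|X|>1-\varepsilon$ such that
\[
r_{Nq}(A,x)\ge\min\Bigl\{1,\frac{(1-\varepsilon)\kappa}{\theta}\Bigr\}\,\#A,
\quad x\in X,\ A\subset\Gamma_{Nq}.
\]
\end{proposition}

\subsection{Two lemmas in characteristic $q$}
Let $q\nmid N$ be prime, and let $\K$ be the residue field of a prime ideal of $\Z[e(1/Nq)]$ above $q$. In the finite field $\K$, the image of $e(1/q)$ is $1$, and the image $\zeta$ of $e(1/N)$ is a primitive $N$-th root of unity. For $y\in\T$ define
\[
T_y:\K^{\Gamma_N}\to\K^{I_N(y)},\qquad (T_yv)_l=\sum_{b\in\Gamma_N}v_b\zeta^{bl}.
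\]
The first lemma passes from coordinate subspaces to all subspaces.

\begin{lemma}\label{lem:stable}
If $N$ is $\kappa$-good and $q$ is sufficiently large, then every subspace $V\subset\K^{\Gamma_N}$ satisfies
\[
\Psi(V):=\int_\T\dim T_yV\,dy-\kappa\dim V\ge0.
\]
\end{lemma}

\begin{proof}
Take $q$ so large that it does not divide the norm of any nonzero minor of the $N\times N$ Fourier matrix. Reduction to $\K$ then preserves the ranks of all its submatrices. Hence $\Psi\ge0$ on coordinate subspaces.

Since $T_y(V\cap V')\subset T_yV\cap T_yV'$, we have
\[
\Psi(V+V')+\Psi(V\cap V')\le\Psi(V)+\Psi(V').
\]
So the sum of two minimizers of $\Psi$ is a minimizer, and there is a unique largest minimizer $V_0$. Let $U$ be the diagonal map $(Uv)_b=\zeta^bv_b$. From $I_N(y-1/N)=I_N(y)+1$ we get $\dim T_yUV=\dim T_{y-1/N}V$, and thus $\Psi(UV)=\Psi(V)$. It follows that $UV_0=V_0$. As $U$ has distinct eigenvalues, $V_0$ is a coordinate subspace. Therefore $\min\Psi=\Psi(V_0)\ge0$.
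\end{proof}

The second lemma concerns vector polynomials subject to linear conditions that change slowly from point to point. Let $0\le d_1,\dots,d_n\le q$ be integers and put
\[
\mathcal P=\{P\in\K[z]^n:\deg P_b<d_b\text{ for all }b\},
\]
where $\deg0=-\infty$. For a subspace $V\subset\K^n$, let $\mathcal P_V$ consist of the $P\in\mathcal P$ whose coefficient vectors all lie in $V$.

\begin{lemma}\label{lem:wronskian}
For $j\in\F_q$ let $L_j$ be a linear map on $\K^n$. Let $J\subset\F_q$ be such that $\ker L_j=\ker L_{j+1}=\dots=\ker L_{j+n}$ for all $j\in J$. Put
\[
\mathcal N=\{P\in\mathcal P:L_jP(j)=0\text{ for all }j\in\F_q\}.
\]
Then there is a subspace $V\subset\K^n$ with
\[
\dim\mathcal N\le\dim\mathcal P_V-\sum_{j\in J}\dim L_jV .
\]
\end{lemma}

\begin{proof}
Let $V$ be the span of the coefficient vectors of all elements of $\mathcal N$, and let $r=\dim V$. We may assume $r>0$. For $m\ge0$, let $\mathcal P^{m}$ be the space of polynomials with coefficient vectors in $V$ and $\deg P_b<d_b+m$ for all $b$. Set
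\[
\mathcal N^{m}=\{P\in\mathcal P^{m}:L_jP(j)=0\text{ for all }j\in J\}.
\]
Thus $\mathcal P^0=\mathcal P_V$. By the assumption on $J$, the translate $P(z+s)$ belongs to $\mathcal N^0$ whenever $P\in\mathcal N$ and $0\le s\le n$.

\smallskip\noindent\textbf{Claim 1: $\mathcal N^0$ contains $r$ vectors independent over $\K(z)$.}
Let $R_i$ be the $\K(z)$-span of the $P(z+s)$ with $P\in\mathcal N$ and $0\le s\le i$. These are increasing nonzero subspaces of $\K(z)^n$, so $R_i=R_{i+1}$ for some $i<n$. Then $R_i$ is invariant under $z\mapsto z+1$, and so under the difference operator $\Delta P=P(z+1)-P(z)$. Every $P\in\mathcal N$ has degree $d<q$, and can be written as $P=\sum_{s\le d}\binom zs v_s$ with $v_s\in\K^n$. Considering $\Delta^dP,\Delta^{d-1}P,\dots,P$ in turn shows that all $v_s$ lie in $R_i$. Hence $V\subset R_i$, which proves the claim.

\smallskip\noindent\textbf{Claim 2: $\dim\mathcal N^m\ge\dim\mathcal N^0+mr$.}
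Put $\mathcal H_m=\mathcal N^0+z\mathcal N^0+\dots+z^m\mathcal N^0\subset\mathcal N^m$. Multiplication by $z$ maps $\mathcal H_m/\mathcal H_{m-1}$ onto $\mathcal H_{m+1}/\mathcal H_m$. So the increments of $\dim\mathcal H_m$ are nonincreasing. By Claim 1, $\dim\mathcal H_m\ge r(m+1)$ for all $m$. Hence every increment is at least $r$.

\smallskip
To finish, let $W_i=\{v\in\K^n:v_b=0\text{ whenever }d_b\le i\}$, so that $W_i=\K^n$ for $i<0$. A polynomial lies in $\mathcal P^m$ exactly when, for each $i\geq0$, its $i$-th coefficient lies in $V\cap W_{i-m}$. Therefore $\dim\mathcal P^m=\dim\mathcal P^0+mr$. The space $\mathcal P^q$ contains all polynomials of degree less than $q$ with coefficients in $V$, so Lagrange interpolation gives
\[
\dim\mathcal N^q=\dim\mathcal P^q-\sum_{j\in J}\dim L_jV.
\]
Subtracting $qr$ and using Claim 2 and $\mathcal N\subset\mathcal N^0$, we obtain the lemma.
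\end{proof}

\subsection{Adding a prime}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $n=\#\Gamma_N$. There are three steps.

\smallskip\noindent\textbf{Step 1: The choice of $X$.}
For $I\subset\Z/N\Z$ let $C_I=\{y:I_N(y)=I\}$, and let
\[
C_I^{q}=\{y:\ y,\ y+1/q,\ \dots,\ y+n/q\in C_I\}.
\]
Translation is continuous in $L^1(\T)$, so $|C_I\setminus C_I^q|\to0$ as $q\to\infty$. Also, the Riemann sums $q^{-1}\sum_{j\in\F_q}g(x+j/q)$ of any $g\in L^1(\T)$ converge to $\int g$ in $L^1(\T)$. Hence, for large $q$, there is a set $X$ with $|X|>1-\varepsilon$ such that
\[
\#\{j\in\F_q:x+j/q\in C_I^q\}\ge(1-\varepsilon)q|C_I|
\]
for all $x\in X$ and all $I$. Fix $x\in X$. Put $L_j=T_{x+j/q}$, and let $J$ be the set of $j$ with $x+j/q\in\bigcup_IC_I^q$. Then $J$ satisfies the assumption of Lemma~\ref{lem:wronskian}. Since $T_y$ is constant on each $C_I$, Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:many}
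\sum_{j\in J}\dim L_jV\ge(1-\varepsilon)\kappa q\dim V
\quad\text{for every subspace }V\subset\K^{\Gamma_N}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Reduction to polynomials.}
By the Chinese remainder theorem, write $A=\bigcup_{b\in\Gamma_N}\{b\}\times A_b$ with $A_b\subset\Gamma_q$, and put $d_b=\#A_b\le\theta q$. The points of $x+\frac1{Nq}\Z$ are $x+j/q+l/N$ with $0\le j<q$ and $l\in\Z/N\Z$. Thus $r_{Nq}(A,x)$ is the rank of the matrix with entries
\[
e(bl/N)\,e(c/q)^j .
\]
Its rows are the pairs $(j,l)$ with $l\in I_N(x+j/q)$, and its columns are the pairs $(b,c)$ with $c\in A_b$.

Fix $b$ and list the distinct numbers $e(c/q)$, $c\in A_b$, as $u_0,\dots,u_{d_b-1}$. We replace the corresponding columns by their divided differences, which does not change the rank. The divided difference of $u\mapsto u^j$ at $u_0,\dots,u_i$ is the complete homogeneous symmetric polynomial $h_{j-i}(u_0,\dots,u_i)$, understood as zero if $i>j$. It belongs to $\Z[e(1/q)]$, and its image in $\K$ is $h_{j-i}(1,\dots,1)=\binom ji$.

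Reduction to $\K$ cannot increase the rank, and the reduced matrix has entries $\zeta^{bl}\binom ji$ with $0\le i<d_b$. Since $d_b<q$, the polynomials $\binom zi$ with $i<d_b$ form a basis of the polynomials over $\K$ of degree less than $d_b$. So the reduced matrix represents the map
\[
\mathcal P\ni P\longmapsto\bigl(L_jP(j)\bigr)_{j\in\F_q},
\]
whose kernel is $\mathcal N$. As $\dim\mathcal P=\#A$, we conclude that $r_{Nq}(A,x)\ge\#A-\dim\mathcal N$.

\smallskip\noindent\textbf{Step 3: Counting dimensions.}
Let $V$ be given by Lemma~\ref{lem:wronskian}. We have $\dim\mathcal P_V\le\theta q\dim V$, so \eqref{eq:many} yields
\[
r_{Nq}(A,x)\ge\bigl(\#A-\dim\mathcal P_V\bigr)+\frac{(1-\varepsilon)\kappa}{\theta}\dim\mathcal P_V.
\]
The proposition follows, because $0\le\dim\mathcal P_V\le\#A$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sieve} and Corollary~\ref{cor:poly}}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
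Let $\kappa^*$ be the supremum of all $\kappa$ for which some $N$ is $\kappa$-good. Then $0<|Y|\le\kappa^*\le1$. Integrating the estimate in Proposition~\ref{prop:step} over $X$ and letting $\varepsilon\to0$ gives $\kappa^*\ge\min\{1,\kappa^*/\theta\}$. Hence $\kappa^*=1$, and we may fix an $N$ that is $\kappa$-good with $\kappa>\theta$.

Let $\varepsilon>0$ be so small that $(1-\varepsilon)\kappa>\theta$. Proposition~\ref{prop:step} provides $M=Nq$ and a set $X$ with $|X|>1-\varepsilon$ on which $r_M(\Gamma_M,x)=\#\Gamma_M$. For $a\in\Z/M\Z$ define
\[
f_a(x)=\frac1M\sum_{l\in\Z/M\Z}f(x+l/M)e(-al/M).
\]
The Fourier series of $f_a$ is the part of that of $f$ with frequencies congruent to $a$. So $f_a=0$ for $a\notin\Gamma_M$, and for almost every $x$,
\[
f(x+l/M)=\sum_{a\in\Gamma_M}f_a(x)e(al/M),\quad l\in\Z/M\Z.
\]
The left side is zero for $l\in I_M(x)$. For almost every $x\in X$, the rank condition now forces all $f_a(x)$ to vanish, whence $f(x)=0$. Since $\varepsilon$ is arbitrarily small, $f=0$.
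\end{proof}

For the corollary we need Chebotar\"ev's density theorem for function fields \cite[Chapter 6]{FJ}. It states that, for a geometrically irreducible Galois cover of the projective line over $\F_q$ with group $G$, the number of unramified $t\in\F_q$ with a given Frobenius class $\mathcal C$ is $q\,\#\mathcal C/\#G+O(\sqrt q)$. The constant depends only on $\#G$ and the genus.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
(i) We verify the hypothesis of Theorem~\ref{thm:sieve} by a standard argument; compare \cite[Section 3.6]{Serre}. Let $K$ be the splitting field of $\prod_i(P_i(z)-t)$ over $\Q(t)$. Let $k$ be the algebraic closure of $\Q$ in $K$, and put $G=\mathrm{Gal}(K/k(t))$. Each map $P_i$ is totally ramified over $t=\infty$. Hence a generator $g\in G$ of an inertia group at infinity permutes the roots of each $P_i(z)-t$ cyclically. As $\deg P_i\ge2$, it fixes none of them.

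Infinitely many primes $q$ split completely in $k$. For all but finitely many of these, the cover reduces to a geometrically irreducible cover over $\F_q$ with the same group and genus. Then at least $q/\#G-O(\sqrt q)$ points $t\in\F_q$ have Frobenius conjugate to $g$ and are not critical values of any $P_i$. For such $t$, no $P_i(z)-t$ has a root in $\F_q$. So we can take $\theta=1-1/(2\#G)$.

(ii) Let $f$ vanish outside $S$, and choose an integer $N>|S|$. For $\xi\in[0,1]$, the function
\[
g(x)=\sum_{k\in\Z}f(N(x+k))e(-\xi N(x+k))
\]
belongs to $L^1(\T)$ and vanishes outside a set of measure at most $|S|/N<1$. Its Fourier coefficients are $N^{-1}\hat f(\xi+n/N)$. They are supported on the values of the finitely many polynomials $NP_i+j$ with $j\in\Z$, $|j|\le N(C+1)$. By (i) they all vanish, and so $\hat f=0$.
\end{proof}

\section{Non-completeness for thinner sieves}

Here we prove Theorem~\ref{thm:negative}. Convolution with $\frac12(\delta_{-1/4q}+\delta_{1/4q})$ removes the odd multiples of $q$ from a spectrum. Doing this for many primes would normally spread the support over the whole circle. We prevent this by first concentrating the function on a sparse random set.

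\begin{lemma}\label{lem:thin}
Let $N$ be even, let $f\in L^2(\T)$ have spectrum in the integers coprime to $N$, and let $\delta>0$. There are a finite set $Q$ of primes not dividing $N$, with $\sum_{q\in Q}1/q\ge1$, and a function $g\in L^2(\T)$ with spectrum in the integers coprime to $N\prod_{q\in Q}q$, such that
\[
\|g-f\|_2\le3\delta,\qquad |\{g\ne0\}\setminus\{f\neq0\}|\le3\delta.
\]
\end{lemma}

\begin{proof}
Put $S=\{f\ne0\}$ and fix $M\geq1$ with $\|f\|_2^2\le M\delta^2$. Let $Q$ be a finite set of primes larger than $N$ with $\sum_{q\in Q}1/q\ge1$. Let $\mu$ be the uniform probability measure on the $K=2^{\#Q}$ points $a=\sum_{q\in Q}\pm1/(4q)$. Then
\[
\hat\mu(n)=\prod_{q\in Q}\cos\frac{\pi n}{2q},\qquad \int a^2\,d\mu(a)=\sum_{q\in Q}\frac1{16q^2}.
\]
If $\min Q$ is large enough, then $K\ge M$ and, by continuity of translation,
\[
\|\mu*f-f\|_2\le\delta,\qquad M\int|(S+a)\setminus S|\,d\mu(a)\le\delta.
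\]

The $K$ points $Na$ are distinct modulo one. Divide $\T$ into arcs shorter than their mutual distances. Let $h_0$ be a random function, constant on each arc, which independently takes the value $K/M$ with probability $M/K$ and the value $0$ otherwise. Set $h(x)=h_0(Nx)$ and $g=\mu*(fh)$. Since $h$ has period $1/N$, the spectrum of $fh$ is coprime to $N$, and in particular odd. The formula for $\hat\mu$ shows that $g$ has the required spectrum.

For each $x$, the $K$ variables $h(x-a)$ are independent, with mean one and variance at most $K/M$. Therefore
\[
\mathbb E\|g-\mu*f\|_2^2\le\frac{\|f\|_2^2}{M}\le\delta^2,\qquad
\mathbb E\,|\{g\neq0\}\setminus S|\le\frac MK\sum_a|(S+a)\setminus S|\le\delta.
\]
By Markov's inequality, some realization exceeds neither bound by more than a factor of three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Start with $N=2$ and $f_0=\1_I-\1_{I+1/2}$, where $I$ is an arc of length less than $\min\{\varepsilon,1\}/4$. Apply Lemma~\ref{lem:thin} repeatedly, with errors $\delta_k$ such that $3\sum_k\delta_k<\min\{\varepsilon/2,\|f_0\|_2\}$. The resulting functions converge in $L^2(\T)$ to a nonzero $f$ with $|\{f\neq0\}|<\varepsilon$. The union $\mathcal Q$ of the disjoint sets of primes obtained along the way has the stated properties.
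\end{proof}

\section{Universal completeness of quasicrystals}\label{sec:model}

In this section we prove Theorem~\ref{thm:model}. For $S\subset\R$ of finite measure, put $PW_S=\{\hat f:f\in L^2(S)\}$. This is a translation invariant Hilbert space of continuous functions.

Let $\Omega=(\R\times H)/\mathcal L$, with Haar probability measure $\mu$. For $\omega=(x,h)+\mathcal L$ and $O\subset H$, set
\[
\Lambda_\omega(O)=x+\Lambda(O-h).
\]
This depends only on $\omega$. We write $\omega+y$ for $\omega+(y,0)$, so that $\Lambda_{\omega+y}(O)=\Lambda_\omega(O)+y$. The notation $O\Subset W$ means that the closure of $O$ is compact and contained in the interior of $W$. We will use that, for open $O$, the set $\Lambda(O)$ has lower density at least $m(O)$. This follows from the uniform distribution of model sets \cite{Sch}.

\subsection{From intervals to measurable sets}
The next proposition allows us to approximate $S$ in measure, at the price of shrinking the window once.

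\begin{proposition}\label{prop:transfer}
Let $O\Subset W$ with $O$ open, and let $|S|<\infty$. Suppose that there are sets $S_k$ of finite measure with $|S\setminus S_k|\to0$, such that $\Lambda_\omega(O)$ is a uniqueness set for $PW_{S_k}$ for all $k$ and $\omega$. If $f\in L^1(S)$ and $\hat f=0$ on $\Lambda(W)$, then $f=0$.
\end{proposition}

\begin{proof}
Suppose that $f\ne0$. Choose a symmetric, relatively compact open neighborhood $U$ of $0$ with $O+U+U\subset W$.

\smallskip\noindent\textbf{Step 1: Passing from $L^1$ to $L^2$.}
We construct a nonzero $F\in PW_S$ that vanishes on $\Lambda(O+U)$. Take a nonzero, nonnegative, even $\psi\in C_c(H)$ such that the fourfold convolution $\psi^{*4}$ is supported in $U$. Let $\sigma=(s_\sigma,\chi_\sigma)$ run through the countable annihilator of $\mathcal L$ in $\R\times\widehat H$, and put $b_\sigma=\hat\psi(\chi_\sigma)^2\ge0$. For $u\in C_c^\infty(\R)$ and $i=1,2$ we have the Poisson formula
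\begin{equation}\label{eq:poisson}
\sum_\sigma b_\sigma^i\,u(y-s_\sigma)=\sum_{t\in L}\hat u(t)\,\psi^{*2i}(t^*)\,e(ty).
\end{equation}
Indeed, the terms on the left are the Fourier coefficients of the periodization of $\hat u(x)e(xy)\psi^{*2i}(h)$, which is a continuous function on $\Omega$. For $u\ge0$ they are nonnegative, hence summable, and the general case follows by domination. The right side of \eqref{eq:poisson} converges absolutely and is bounded in $y$. So for each bounded set $X\subset\R$,
\begin{equation}\label{eq:bounded}
\sup_y\sum_\sigma b_\sigma^i\,\1_X(y-s_\sigma)<\infty,\quad i=1,2.
\end{equation}

Write $g_u(y)=\sum_\sigma b_\sigma^2u(y-s_\sigma)$. For $u\in C_c^\infty(\R)$ and $\lambda\in\Lambda(O+U)$, formula \eqref{eq:poisson} gives
\[
\widehat{fg_u}(\lambda)=\sum_{t\in\Lambda(U)}\hat u(t)\psi^{*4}(t^*)\hat f(\lambda-t)=0.
\]
By \eqref{eq:bounded} and dominated convergence, $\widehat{fg_u}(\lambda)=0$ also when $u=\1_X$ with $X$ bounded and measurable.

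Again by \eqref{eq:bounded}, the function $B(x)=\sum_\sigma b_\sigma|f(x+s_\sigma)|$ is locally integrable. Choose a bounded set $X\subset\{f\neq0\}$ of positive measure on which $B$ is bounded, and let $g=g_{\1_X}$. Then $0\le g\le C$ for some $C$, and $g\ge b_0^2>0$ on $X$. Moreover,
\[
\int|fg|^2\le C\int|f|^2g=C\int_X\sum_\sigma b_\sigma^2|f(x+s_\sigma)|^2\,dx\le C\int_XB^2<\infty.
\]
Thus $F=\widehat{fg}$ has the required properties.

\smallskip\noindent\textbf{Step 2: A trace.}
Let $k_x$ be the reproducing kernel of $PW_S$ at $x$, and let $T_x$ be translation by $x$. Let $P_\omega$ be the orthogonal projection onto
\[
K_\omega=\{G\in PW_S:G=0\text{ on }\Lambda_\omega(O)\}.
\]
The norm $\|P_\omega G\|$ is the distance from $G$ to the span of the $k_\lambda$ with $\lambda\in\Lambda_\omega(O)$. Since $O$ is open, it is upper semicontinuous in $\omega$. Hence $P_\omega$ is a measurable family.

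For a bounded measurable family of operators on $PW_S$ with $A_{\omega+x}=T_xA_\omega T_{-x}$, define
\[
\tau(A)=\int_\Omega\langle A_\omega k_0,k_0\rangle\,d\mu(\omega).
\]
Using $\langle A_\omega k_0,k_x\rangle=\langle A_{\omega-x}k_{-x},k_0\rangle$ and the invariance of $\mu$, we find
\begin{equation}\label{eq:trace}
\begin{aligned}
\tau(A^*A)&=\int_\Omega\int_\R|\langle A_\omega k_0,k_x\rangle|^2\,dx\,d\mu\\
&=\int_\Omega\int_\R|\langle k_{-x},A_\omega^*k_0\rangle|^2\,dx\,d\mu=\tau(AA^*).
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3: Two estimates for $\tau(P)$.}
If $\omega=(x,h)+\mathcal L$ with $h\in U$, then $T_xF\in K_\omega$. Consequently,
\[
\langle P_\omega k_0,k_0\rangle\ge|F(-x)|^2/\|F\|^2.
\]
This is positive on a nonempty open subset of $\Omega$, so $\tau(P)>0$.

On the other hand, let $Q$ be the orthogonal projection of $PW_S$ onto $PW_{S\setminus S_k}$. By hypothesis, $Q$ is injective on $K_\omega$. The partial isometry $A_\omega$ in the polar decomposition of $QP_\omega$ therefore satisfies
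\[
A_\omega^*A_\omega=P_\omega,\qquad A_\omega A_\omega^*\le Q.
\]
It is the strong limit of $QP_\omega(P_\omega QP_\omega+\eta)^{-1/2}$ as $\eta\to0$, so it is a family of the type considered in Step 2. By \eqref{eq:trace},
\[
\tau(P)\le\tau(Q)=|S\setminus S_k|.
\]
Letting $k\to\infty$ gives a contradiction.
\end{proof}

\subsection{Finite unions of intervals}
We recall a consequence of Jensen's formula \cite{Levin}: if $I$ is an interval and $G\in PW_I$ vanishes on a set of real numbers of lower density greater than $|I|$, then $G=0$. To apply it to several intervals at once we use the following form of Casorati's criterion.

\begin{lemma}\label{lem:casorati}
Let $T\subset\R$ be symmetric, with $0\in T$. Let $G_1,\dots,G_n$ be entire functions that are linearly independent over the field of meromorphic functions invariant under all translations from $T$. Then there are $t_1,\dots,t_n$, each a sum of $n$ elements of $T$, such that $\det\bigl(G_i(z+t_j)\bigr)\not\equiv0$.
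\end{lemma}

\begin{proof}
Let $R_k$ be the span, over the field of all meromorphic functions, of the vectors $(G_i(z+t))_{i\le n}$ with $t$ a sum of $k$ elements of $T$. Then $R_k=R_{k+1}$ for some $0\le k<n$, and this space is invariant under the translations from $T$. Its basis in reduced echelon form is unique, and so has invariant entries. If $\dim R_k<n$, a nonzero vector with invariant entries annihilates this basis, and hence annihilates $(G_i)_{i\le n}$. This is excluded, so $\dim R_k=n$.
\end{proof}

\begin{proposition}\label{prop:intervals}
Suppose that $\Lambda(U)$ generates a dense subgroup of $\R$ for every neighborhood $U$ of $0$ in $H$. Let $O\subset H$ be open, and let $S$ be a finite union of intervals with $|S|<m(O)$. Then every $\Lambda_\omega(O)$ is a uniqueness set for $PW_S$.
\end{proposition}

\begin{proof}
Translating $O$ and the function, we may take $\omega=0$. Let $F\in PW_S$ be nonzero and vanish on $\Lambda(O)$. Write $F=G_1+\dots+G_n$ with nonzero $G_i\in PW_{J_i}$, where the $J_i\subset S$ are disjoint intervals. The $G_i$ are linearly independent over $\C$.

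Choose an open $O_1\Subset O$ with $m(O_1)>|S|$. Choose a symmetric neighborhood $U$ of $0$ such that $O_1+U+\dots+U\subset O$, with $n$ copies of $U$. A meromorphic function with a dense group of real periods is constant. So Lemma~\ref{lem:casorati} applies with $T=\Lambda(U)$, and gives a nonzero function
\[
G(z)=\det\bigl(G_i(z+t_j)\bigr)\in PW_{J_1+\dots+J_n}.
\]
The interval $J_1+\dots+J_n$ has length at most $|S|$. If $\lambda\in\Lambda(O_1)$, then $\lambda+t_j\in\Lambda(O)$, and so $\sum_iG_i(\lambda+t_j)=0$ for every $j$. Thus $G$ vanishes on $\Lambda(O_1)$, whose lower density exceeds $|S|$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

\begin{proof}
Let $\Lambda=\Lambda(W)$. Suppose first that $\Lambda\subset\{c_1,\dots,c_r\}+a\Z$. For any short interval $I$, the function
\[
\widehat{\1_I}(\xi)\prod_{i=1}^r\Bigl(1-e\bigl((c_i-\xi)/a\bigr)\Bigr)
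\]
is nonzero and vanishes on $\Lambda$. It is the Fourier transform of a bounded function supported on $r+1$ translates of $I$. So (i) holds and (ii) fails.

Now suppose that $\Lambda$ is not contained in such a set, and let $U$ be a neighborhood of $0$ in $H$. The closure of $W$ is covered by finitely many sets $t^*+U$ with $t\in L$. Hence $\Lambda$ is covered by finitely many translates of $\Lambda(U)$. It follows that $\Lambda(U)$ lies in no group $a\Z$, and so generates a dense subgroup of $\R$.

Let $|S|<D(\Lambda)=m(W)$. Since $m(\partial W)=0$, there is an open $O\Subset W$ with $m(O)>|S|$. Choose finite unions of intervals $S_k$ with $|S_k|<m(O)$ and $|S\setminus S_k|\to0$. Propositions~\ref{prop:intervals} and~\ref{prop:transfer} give (ii).
\end{proof}

\section{Universal completeness of Bohr sets}

It remains to prove Theorem~\ref{thm:bohr}. We use the setting of Section~\ref{sec:model} with $L=\Z$ and $t^*=t\alpha$, so that $m$ is the Haar probability measure on $H$. Let $H_0$ be the identity component of $H$, and let $N$ be its index, which is finite. The components of $H$ are the sets $H_a=a\alpha+H_0$ with $a\in\Z/N\Z$.

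If $U\subset H_0$ is a symmetric open neighborhood of $0$, then $\Lambda(U)$ generates $N\Z$. Indeed, $\Lambda(U)\subset N\Z$. Conversely, for $t\in N\Z$ connectedness gives $t^*=u_1+\dots+u_r$ with $u_i\in U$. By density we can choose $t_1,\dots,t_{r-1}\in\Lambda(U)$ with $t_i^*$ so close to $u_i$ that $t-t_1-\dots-t_{r-1}\in\Lambda(U)$.

Since this group is discrete, Proposition~\ref{prop:intervals} does not apply. We need a version that follows each residue class separately.

\begin{proposition}\label{prop:classes}
Let $O\subset H$ be open, and let $S\subset[0,1]$ be a finite union of intervals with $|S|<N\,m(O\cap H_a)$ for all $a$. Then every $\Lambda_\omega(O)$ is a uniqueness set for $PW_S$.
\end{proposition}

\begin{proof}
The hypothesis is invariant under translations of $O$, so we may take $\omega=0$. Let $f\in L^2(S)$ be nonzero with $\hat f=0$ on $\Lambda(O)$. Up to a finite set,
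\[
S=\bigcup_i\bigcup_{b\in B_i}(J_i+b/N),
\]
where the $J_i\subset[0,1/N]$ are finitely many disjoint intervals and $B_i\subset\{0,\dots,N-1\}$. Let $F_i:\C\to\C^N$ have as its $b$-th coordinate the Fourier transform of $f(y+b/N)\1_{J_i}(y)$. For integers $t\equiv a\pmod N$ we have
\begin{equation}\label{eq:class}
\hat f(t)=\sum_i\ell_a(F_i(t)),\qquad \ell_a(v)=\sum_{b=0}^{N-1}v_be(-ab/N).
\end{equation}

Let $V_i\subset\C^N$ be the span of the values of $F_i$. Let $A$ be the nonempty set of $a\in\Z/N\Z$ such that $\ell_a$ is nonzero on some $V_i$. Vectors in $V_i$ are supported in $B_i$, and their discrete Fourier transforms are supported in $A$. Taking the trace of the product of the two corresponding orthogonal projections gives
\begin{equation}\label{eq:dim}
\dim V_i\le\frac{\#A\,\#B_i}{N}.
\end{equation}

Choose bases $(v_{ik})_k$ of the $V_i$, and write $F_i=\sum_kG_{ik}v_{ik}$ with $G_{ik}\in PW_{J_i}$. Let $n=\sum_i\dim V_i$. The $n$ functions $G_{ik}$ are linearly independent over $\C$, by the definition of $V_i$ and the disjointness of the $J_i$. They are also independent over the $N$-periodic meromorphic functions. For otherwise, evaluating the coefficients of a relation at a generic real point $x$ gives a nontrivial constant combination of the $G_{ik}$ that vanishes on $x+N\Z$. This is impossible, as $x+N\Z$ is a uniqueness set for $PW_{[0,1/N]}$.

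Choose an open $O_1\Subset O$ with $m(O_1\cap H_a)>|S|/N$ for all $a$. Choose $U\subset H_0$ as above with $O_1+U+\dots+U\subset O$, using $n$ copies of $U$. Lemma~\ref{lem:casorati} gives $t_1,\dots,t_n\in N\Z$ such that $G(z)=\det(G_{ik}(z+t_j))$ is nonzero and $\Lambda(O_1)+t_j\subset\Lambda(O)$. By \eqref{eq:dim}, $G\in PW_I$ for an interval $I$ of length
\[
|I|=\sum_i|J_i|\dim V_i\le\frac{\#A\,|S|}{N}.
\]
Let $a\in A$ and $\lambda\in\Lambda(O_1\cap H_a)$. By \eqref{eq:class},
\[
\sum_{i,k}\ell_a(v_{ik})G_{ik}(\lambda+t_j)=0,\quad j=1,\dots,n,
\]
and the coefficients $\ell_a(v_{ik})$ are not all zero. Hence $G(\lambda)=0$. These zeros have lower density at least $\sum_{a\in A}m(O_1\cap H_a)>|I|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
The uniform densities in the definition of $v(\Lambda)$ exist by Weyl's theorem, and $D(\Lambda\cap(a+N\Z))=m(W\cap H_a)$. Let $S\subset[0,1]$ with $|S|<v(\Lambda)$. Then there is an open $O\Subset W$ with $|S|<N\,m(O\cap H_a)$ for all $a$. Approximate $S$ in measure by finite unions of intervals in $[0,1]$, and apply Propositions~\ref{prop:classes} and~\ref{prop:transfer}. This shows that $\Lambda$ is $v(\Lambda)$-universal on $[0,1]$.

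Finally, let $v(\Lambda)<v\le1$. For some $M\geq1$ and $a\in\Z$, the set $\Lambda'=\{n:a+Mn\in\Lambda\}$ has uniform density less than $v$. Take $D(\Lambda')<w<v$. By the theorem for intervals recalled in the introduction, there is a nonzero $g\in L^2(0,w)$ with $\hat g=0$ on $\Lambda'$. Regard $g$ as a function on $\T$ and put $f(x)=e(ax)g(Mx)$. Then $f$ vanishes outside a set of measure $w$. Its spectrum lies in $a+M\Z$, and $\hat f(a+Mn)=\hat g(n)$. Thus $f$ is nonzero and orthogonal to $E(\Lambda)$.
\end{proof}

\end{document}
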